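\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}

\title[$K$-stable del Pezzo surfaces of low degree]
{$K$-stable polarized del Pezzo surfaces of low degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov and Martinez-Garcia on
$K$-stable polarizations of del Pezzo surfaces of degree one and two.
\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

The Yau--Tian--Donaldson conjecture relates constant scalar curvature K\"ahler
(cscK) metrics on a polarized complex manifold to $K$-stability.
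A cscK metric forces $K$-polystability \cite{BDL}. The converse holds for
anticanonically polarized Fano manifolds \cite{CDS} and for surfaces polarized
in the so-called controlled cone \cite{LW,ZZ}, and a uniform version of the
conjecture is proved in \cite{Trusiani}. To apply such results, one still has
to decide whether a given polarization is $K$-stable.

This note deals with smooth complex del Pezzo surfaces. For an ample
$\mathbb{Q}$-divisor $L$ on such a surface $S$, put
$$
\nu(L)=\frac{-K_S\cdot L}{L^2}.
$$
Dervan \cite{Dervan1} found an explicit interval of $K$-stable polarizations on
a general del Pezzo surface of degree one. The following theorem was then
proved by Hong and Won \cite{HongWon} in degree one, and by Cheltsov and
Martinez-Garcia \cite{CM} in both degrees. Our aim is to give it a simpler proof.

\begin{theorem}[{\cite[Theorem~1.1]{CM}}]
\label{theorem:main}
Suppose that $S$ is a smooth del Pezzo surface of degree one or two. Then
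$(S,L)$ is $K$-stable for every ample $\mathbb{Q}$-divisor $L$ such that
$-K_S-\frac{2}{3}\nu(L)L$ is nef.
\end{theorem}

Recall that Tian's invariant $\alpha(S,L)$ is the supremum of the rational
numbers $\lambda$ such that $(S,\lambda D)$ is log canonical for all effective
$\mathbb{Q}$-divisors $D\sim_{\mathbb{Q}}L$. Like the two earlier proofs, ours
starts from Dervan's general criterion, which we state for del Pezzo surfaces.

\begin{theorem}[{\cite[Theorem~1.1]{Dervan1}}]
\label{theorem:Dervan}
Let $L$ be an ample $\mathbb{Q}$-divisor on a smooth del Pezzo surface $S$.
If $-K_S-\frac{2}{3}\nu(L)L$ is nef and $\alpha(S,L)>\frac{2}{3}\nu(L)$, then
$(S,L)$ is $K$-stable.
\end{theorem}

The task is therefore to deduce the second hypothesis from the first.
Theorems~\ref{theorem:degree-one} and~\ref{theorem:degree-two} below show that,
under the assumptions of Theorem~\ref{theorem:main},
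\begin{equation}
\label{equation:alpha}
\alpha(S,L)\geqslant\frac{120}{119}\cdot\frac{2}{3}\nu(L).
\end{equation}
This proves Theorem~\ref{theorem:main}. It also recovers the existence of a
cscK metric in $c_1(L)$, noted in \cite{CM}: the hypotheses of
Theorem~\ref{theorem:Dervan} make the Mabuchi functional coercive
\cite{Dervan2}, and coercivity gives a cscK metric \cite{ChenCheng}.

In degree two, the proof in \cite{CM} follows a non-log canonical point through
two successive blow ups and excludes its possible positions one by one.
It relies on a local inequality of Cheltsov \cite[Theorem~13]{Ch13} and on the
values of $\alpha(S,-K_S)$ found in \cite{Ch08}. We need neither this analysis
nor these two results. Instead, we use that the nef class in
Theorem~\ref{theorem:main} has non-negative square. When $\nu(L)=\frac32$, this
says that
$$
-K_S\cdot L\leqslant\frac{3}{4}K_S^2,
$$
which leaves enough room for a crude estimate. We split a divisor
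$D\sim_{\mathbb{Q}}L$ into a part supported on an anticanonical curve and a
remainder. The singularities of the first part are explicit, and those of the
second are bounded by its multiplicity. Adding the two bounds settles degree
one at once, and it also handles the ramification points in degree two, which
are the hard case in \cite{CM}.

Several ingredients are borrowed. The normalization $\nu(L)=\frac32$ and the
choice of anticanonical curves are those of \cite{CM}. Adding the two bounds is
a form of the standard convexity of log canonicity, compare
\cite[Section~2]{CPW}. The treatment of unramified points in
Lemma~\ref{lemma:unramified} condenses an argument from \cite[Lemma~3.5]{Ch08},
\cite[Section~3]{CPW} and \cite[Section~4]{CM}. We have not tried to optimize
the constant in \eqref{equation:alpha}, and the longer argument of \cite{CM}
can be used to get a larger one.

Section~\ref{section:preliminaries} collects the standard local facts that we
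use, together with the bound on $-K_S\cdot L$.
Sections~\ref{section:degree-one} and~\ref{section:degree-two} treat the two
degrees in turn.

\section{Preliminaries}
\label{section:preliminaries}

Fix a point $P$ on a smooth surface $S$. For a prime divisor $G$ on a smooth
surface $Y$ with a birational morphism $Y\to S$, let
$A(G)=1+\ord_G(K_{Y/S})$ be its log discrepancy. We measure singularities by
the reciprocal of the log canonical threshold (see \cite{DK}).

\begin{definition}
\label{definition:Arnold}
The \emph{Arnold multiplicity} at $P$ of an effective $\mathbb{Q}$-divisor $D$ is
$$
\mu_P(D)=\sup_G\frac{\ord_G(D)}{A(G)},
$$
where $G$ runs over the prime divisors as above whose image in $S$ contains $P$.
\end{definition}

Thus $(S,\lambda D)$ is log canonical at $P$ exactly when
$\lambda\mu_P(D)\leqslant 1$. The supremum can be computed on any log
resolution of $D$.

\begin{lemma}
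\label{lemma:sum}
For all effective $\mathbb{Q}$-divisors $B$ and $\Delta$, one has
$$
\mu_P(B+\Delta)\leqslant\mu_P(B)+\mult_P(\Delta).
$$
\end{lemma}

\begin{proof}
The function $\mu_P$ is subadditive, being a supremum of linear functions.
The inequality $\mu_P(\Delta)\leqslant\mult_P(\Delta)$ is standard
\cite[Proposition~9.5.13]{Lazarsfeld}.
\end{proof}

We will take $B$ from the next two examples.

\begin{example}
\label{example:cusp}
Let $T\ni P$ be a reduced irreducible curve of arithmetic genus one. Then $P$
is a smooth point, a node or an ordinary cusp of $T$, and the log canonical
threshold is $1$, $1$ or $\frac56$, respectively. So
$\mu_P(aT)\leqslant\frac{6}{5}a$ for $a\geqslant 0$.
\end{example}

\begin{example}
\label{example:tacnode}
Let $E_1$ and $E_2$ be smooth curves through $P$ with local intersection number
$(E_1\cdot E_2)_P\leqslant 2$, and let $a_1\geqslant a_2\geqslant 0$. Then
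$$
\mu_P(a_1E_1+a_2E_2)\leqslant\max\Big\{a_1,\ \frac{2}{3}(a_1+a_2)\Big\}.
$$
This is clear if the curves are transversal at $P$. Otherwise two blow ups give
a log resolution. The exceptional curves have log discrepancies $2$ and $3$,
and the orders of $a_1E_1+a_2E_2$ along them are $a_1+a_2$ and $2(a_1+a_2)$.
\end{example}

Inversion of adjunction will be used once, in the following form.

\begin{lemma}[{\cite[Theorem~5.50]{KM}}]
\label{lemma:adjunction}
Let $C\ni P$ be an irreducible curve that is smooth at $P$, and let $\Omega$ be
an effective $\mathbb{Q}$-divisor with $C\not\subset\mathrm{Supp}(\Omega)$.
If $(C\cdot\Omega)_P\leqslant 1$, then $(S,cC+\Omega)$ is log canonical at $P$
for $0\leqslant c\leqslant 1$.
\end{lemma}

Now let $S$ and $L$ be as in Theorem~\ref{theorem:main}. Multiplying $L$ by a
positive rational number changes neither the class $\nu(L)L$ nor the ratio
$\alpha(S,L)/\nu(L)$. So we are free to assume that
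\begin{equation}
\label{equation:normalization}
\nu(L)=\frac{3}{2}\quad\text{and}\quad -K_S-L\ \text{is nef}.
\end{equation}

\begin{lemma}
\label{lemma:degree}
If \eqref{equation:normalization} holds, then $L^2\leqslant\frac{1}{2}K_S^2$
and $-K_S\cdot L\leqslant\frac{3}{4}K_S^2$.
\end{lemma}

\begin{proof}
We have $-K_S\cdot L=\frac32L^2$, and nefness gives
$0\leqslant(-K_S-L)^2=K_S^2-2L^2$.
\end{proof}

\section{Del Pezzo surfaces of degree one}
\label{section:degree-one}

Here $S$ is a smooth del Pezzo surface of degree one, polarized by an ample
$\mathbb{Q}$-divisor $L$.

\begin{theorem}
\label{theorem:degree-one}
One has $\alpha(S,L)\geqslant\frac{10}{9}\cdot\frac{2}{3}\nu(L)$ whenever
$-K_S-\frac{2}{3}\nu(L)L$ is nef.
\end{theorem}

\begin{proof}
Assume \eqref{equation:normalization}. Take an effective $\mathbb{Q}$-divisor
$D\sim_{\mathbb{Q}}L$ and a point $P\in S$, and let $T$ be a member of the
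pencil $|-K_S|$ through $P$. It has arithmetic genus one, and it is reduced and
irreducible because $-K_S\cdot T=1$. Let $a$ be the coefficient of $T$ in $D$,
and put $\Delta=D-aT$. Then $\mult_P(\Delta)\leqslant T\cdot\Delta$. By
Lemma~\ref{lemma:sum}, Example~\ref{example:cusp} and Lemma~\ref{lemma:degree},
$$
\mu_P(D)\leqslant\frac{6}{5}a+T\cdot\Delta
\leqslant\frac{6}{5}\big(a+T\cdot\Delta\big)
=\frac{6}{5}\,T\cdot D\leqslant\frac{6}{5}\cdot\frac{3}{4}=\frac{9}{10}.
$$
Hence $\alpha(S,L)\geqslant\frac{10}{9}$.
\end{proof}

\section{Del Pezzo surfaces of degree two}
\label{section:degree-two}

Now $S$ is a smooth del Pezzo surface of degree two, again polarized by an
ample $\mathbb{Q}$-divisor $L$.

\begin{theorem}
\label{theorem:degree-two}
One has $\alpha(S,L)\geqslant\frac{120}{119}\cdot\frac{2}{3}\nu(L)$ whenever
$-K_S-\frac{2}{3}\nu(L)L$ is nef.
\end{theorem}

Assume \eqref{equation:normalization}, and fix an effective
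$\mathbb{Q}$-divisor $D\sim_{\mathbb{Q}}L$ and a point $P\in S$. We must show
that $\mu_P(D)\leqslant\frac{119}{120}$.

We recall the classical description of $S$ (see \cite[Chapter~8]{Dolgachev}).
There is a double cover $\pi\colon S\to\mathbb{P}^2$ whose branch curve is a
smooth quartic, and the members of $|-K_S|$ are the pullbacks of lines. Each
member $T$ is either a reduced irreducible curve of arithmetic genus one, or a
sum $E_1+E_2$ of two $(-1)$-curves with $E_1\cdot E_2=2$.

Whenever a curve $T\in|-K_S|$ has been chosen, we write $D=B+\Delta$, where $B$
is supported on $T$ and $\Delta$ has no component in common with $T$. Both are
effective, and Lemma~\ref{lemma:degree} gives
\begin{equation}
\label{equation:degree}
T\cdot B+T\cdot\Delta=T\cdot D\leqslant\frac{3}{2}.
\end{equation}

\begin{lemma}
\label{lemma:coefficients}
Suppose that $T=E_1+E_2$ and $B=a_1E_1+a_2E_2$, where $a_1\geqslant a_2$. Then
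$$
3a_1+(E_1+2E_2)\cdot\Delta\leqslant\frac{5}{2}
\qquad\text{and}\qquad a_1+a_2<\frac{29}{20}.
$$
\end{lemma}

\begin{proof}
Since $-K_S-L$ is nef, we have $E_2\cdot D\leqslant 1$. As
$(E_1+2E_2)\cdot B=3a_1$, the left side of the first inequality equals
$(T+E_2)\cdot D$, which is at most $\frac32+1$.

For the second, put $s=a_1+a_2$ and $t=a_1-a_2$. Then
$s+3t=2E_2\cdot B\leqslant 2E_2\cdot D\leqslant 2$, so that
$0\leqslant 3t\leqslant 2-s$. Moreover
$B^2\leqslant B\cdot D\leqslant D^2\leqslant 1$, by $B\cdot\Delta\geqslant 0$,
the ampleness of $D$, and Lemma~\ref{lemma:degree}. Therefore
$$
6\geqslant 6B^2=3s^2-9t^2\geqslant 3s^2-(2-s)^2=2(s+1)^2-6,
$$
and so $s\leqslant\sqrt{6}-1<\frac{29}{20}$.
\end{proof}

\begin{lemma}
\label{lemma:ramified}
If $\pi$ is ramified at $P$, then $\mu_P(D)\leqslant\frac{119}{120}$.
\end{lemma}

\begin{proof}
Let $T$ be the pullback of the tangent line to the branch curve at $\pi(P)$,
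and put $m=\mult_P(\Delta)$. The curve $T$ is singular at $P$, so
\eqref{equation:degree} gives $T\cdot B+2m\leqslant\frac32$.

If $T$ is irreducible, write $B=aT$, so that $T\cdot B=2a$. By
Lemma~\ref{lemma:sum} and Example~\ref{example:cusp},
$$
\mu_P(D)\leqslant\frac{6}{5}a+m\leqslant\frac{3}{5}(2a+2m)\leqslant\frac{9}{10}.
$$

If $T$ is reducible, use the notation of Lemma~\ref{lemma:coefficients}, and put
$s=a_1+a_2=T\cdot B$. Both $E_1$ and $E_2$ pass through $P$, so
$E_i\cdot\Delta\geqslant m$. The two inequalities of that lemma give
$$
a_1+m\leqslant\frac{5}{6}
\qquad\text{and}\qquad
\frac{2}{3}s+m=\frac{s+2m}{2}+\frac{s}{6}<\frac{3}{4}+\frac{29}{120}=\frac{119}{120}.
$$
By Lemma~\ref{lemma:sum} and Example~\ref{example:tacnode}, we have
$\mu_P(D)\leqslant\max\{a_1+m,\frac23s+m\}$, and the assertion follows.
\end{proof}

\begin{lemma}
\label{lemma:unramified}
If $\pi$ is unramified at $P$, then $\mu_P(D)\leqslant\frac{5}{6}$.
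\end{lemma}

\begin{proof}
Put $\lambda=\frac65$. Since $\mu_P(D)\leqslant\mult_P(D)$, we may assume that
$\lambda\,\mult_P(D)>1$. Let $\widetilde{S}\to S$ be the blow up of $P$, with
exceptional curve $F$, and mark proper transforms with a tilde. The log
pullback of $\lambda D$ is the effective divisor
$$
\Gamma=\lambda\widetilde{D}+\big(\lambda\,\mult_P(D)-1\big)F,
$$
and it suffices to show that $(\widetilde{S},\Gamma)$ is log canonical at each
point $Q\in F$.

As $\pi$ is \'etale at $P$, we can choose $T\in|-K_S|$ that is smooth at $P$
and has tangent direction $Q$ there. Let $C$ be the component of $T$ through
$P$, let $a$ be its coefficient in $D$, and put $m=\mult_P(\Delta)$. We have
$a\leqslant\frac34$ by \eqref{equation:degree} if $T$ is irreducible, and
$a\leqslant\frac56$ by Lemma~\ref{lemma:coefficients} otherwise. In either case
$\lambda a\leqslant 1$. Near $F$, we have
$$
\Gamma=\lambda a\widetilde{C}+\Omega,\qquad\text{where}\quad
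\Omega=\lambda\widetilde{\Delta}+\big(\lambda(a+m)-1\big)F.
$$
Since $a\leqslant T\cdot B$ and $C\cdot\Delta\leqslant T\cdot\Delta$, it follows
from \eqref{equation:degree} that
$$
\widetilde{C}\cdot\Omega=\lambda(C\cdot\Delta-m)+\lambda(a+m)-1
=\lambda(a+C\cdot\Delta)-1\leqslant\frac{6}{5}\cdot\frac{3}{2}-1<1.
$$
By Lemma~\ref{lemma:adjunction}, the pair $(\widetilde{S},\Gamma)$ is log
canonical at $Q$.
\end{proof}

Lemmas~\ref{lemma:ramified} and~\ref{lemma:unramified} prove
Theorem~\ref{theorem:degree-two}. Together with
Theorems~\ref{theorem:degree-one} and~\ref{theorem:Dervan}, this proves
Theorem~\ref{theorem:main}.

\end{document}
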